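\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\calC}{\mathcal C}
\newcommand{\bfS}{\mathbf S}
\newcommand{\Ssph}{\mathbf S_{\mathrm{sph}}}
\newcommand{\Srig}{\mathbf S_{\mathrm{rig}}}
\newcommand{\Sss}{\mathbf S_{\mathrm{ss}}}
\newcommand{\CC}{\mathbf C}
\newcommand{\RR}{\mathbf R}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\rr}{\mathfrak r}
\newcommand{\heart}{\heartsuit}
\newcommand{\dPi}{\boldsymbol\Pi}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}

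\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[A single mass embeds the space of stability conditions]{A single mass embeds the space of stability conditions of a 2-Calabi--Yau quiver category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bapat, Deopurkar, and Licata use masses of objects to map a stability manifold to an infinite projective space.
They show that this map is a homeomorphism onto its image for the 2-Calabi--Yau categories of types $A_2$ and $\widehat A_1$.
We prove the same for the distinguished component of every connected quiver without loops, and for every value of the deformation parameter $q$, using the masses of rigid objects.
In Dynkin and affine types, spherical objects suffice.
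We also prove their conjecture that the compactification in type $\widehat A_1$ is a closed disk.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
A Bridgeland stability condition assigns a mass to each object of a triangulated category, much as a metric on a surface assigns a length to each curve.
Bapat, Deopurkar, and Licata~\cite{BDL} use this analogy to construct a categorical version of Thurston's compactification of Teichm\"uller space.
Their space compactifies the stability manifold only if masses recover its topology.
This is much stronger than injectivity: one must rule out stability conditions that leave every compact set while their masses converge, object by object, to those of a fixed stability condition.
In this paper we rule this out for the 2-Calabi--Yau (2-CY) categories of all connected quivers, including the wild ones.

\subsection{The mass map}
Let $\Gamma$ be a finite connected graph without loops; multiple edges are allowed.
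We call $\Gamma$ \emph{wild} if it is neither a Dynkin nor an affine Dynkin diagram.
Let $\calC$ be the 2-CY category of $\Gamma$, and let $\Stab^\circ(\calC)$ be the distinguished component of its stability manifold.
Fix a real number $q>0$.
If an object $E$ has Harder--Narasimhan (HN) factors $A_j$ of phases $\phi_j$ for a stability condition $\tau$ with central charge $Z$, then its \emph{mass} is
\[ m_\tau(E)=\sum_j q^{\phi_j}|Z(A_j)|. \]
For a set $\bfS$ of non-zero objects, let $\PP^\bfS$ be the projectivisation of $\RR^\bfS$ with its product topology.
The \emph{mass map} is
\[ m_q\colon \Stab^\circ(\calC)/\CC\to\PP^\bfS,\qquad \tau\mapsto[m_\tau]. \]

Call $E$ \emph{rigid} if $\Hom^1(E,E)=0$.
We consider three sets $\Ssph\subset\Srig\subset\Sss$.
The set $\Sss$ consists of the non-zero objects that are semi-stable at some point of $\Stab^\circ(\calC)$, and $\Srig$ consists of the rigid ones among them.
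The set $\Ssph$ consists of the spherical objects that are stable at some point of $\Stab^\circ(\calC)$.
The general embedding conjecture of~\cite[\S1.2]{BDL} is formulated with semi-stable objects, and the examples in that paper use $\Ssph$.

\subsection{The results}
\subsubsection{Homeomorphic embedding}
\begin{theorem}\label{thm:main}
Let $q>0$, and suppose that
\begin{enumerate}
\item $\Gamma$ is arbitrary and $\bfS\supset\Srig$, or
\item $\Gamma$ is Dynkin or affine and $\bfS\supset\Ssph$.
\end{enumerate}
Then $m_q\colon\Stab^\circ(\calC)/\CC\to\PP^\bfS$ is a homeomorphism onto its image.
The image is open in its closure, which is compact.
\end{theorem}

The conjecture of~\cite[\S1.2]{BDL} predicts that a \emph{product} of mass maps, for several values of $q$, is an embedding.
Taking $\bfS=\Sss$, we see that it holds for $\Stab^\circ(\calC)$ for every $\Gamma$, and that one factor is enough.

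Both cases rest on estimates that pass from finitely many masses to all masses.
In Dynkin and affine types, pointwise convergence of masses on $\Ssph$ is automatically uniform (Theorem~\ref{thm:uniform}).
In wild type, the masses of finitely many rigid modules give a lower bound that applies to every morphism of the category at once (Theorem~\ref{thm:wild}).
The second estimate uses the exponential growth of the preprojective algebra.

\subsubsection{The closure}
Our second result settles the conjecture made at the end of~\cite[\S8]{BDL}.
\begin{theorem}\label{thm:disk}
Let $\Gamma=\widehat A_1$, $q=1$, and $\bfS=\Ssph$.
The closure of the image of the mass map is a closed disk.
Its interior is the image, and its boundary circle is the closure of the set of $\overline{\hom}$ functionals of~\cite{BDL}.
\end{theorem}

\subsection{Earlier work and what remains}
For simply laced $\Gamma$, injectivity of $m_q$ is proved in~\cite[\S6]{BDL}, and compactness of the closure is~\cite[Proposition~4.1]{BDL}.
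The embedding property is proved there for $A_2$ and $\widehat A_1$ at $q=1$, using HN automata.
Bapat, Becker, and Licata~\cite{BBL} treat $A_2$ for other $q$ and formulate a conjecture for all connected quivers.
Kikuta, Koseki, and Ouchi study the mass map for curves~\cite{KKO1} and prove its injectivity for K3 surfaces~\cite{KKO2}.
Halpern-Leistner and Robotis~\cite{HLR} embed general stability manifolds in a space of measures.
Their coordinates record the phases of all HN factors as well as the masses, and carry a stronger topology.

We do not prove that $\Ssph$ suffices when $\Gamma$ is wild, which is the strongest form of the expectation in~\cite[\S6]{BDL} and~\cite[\S4]{BBL}.
Our argument in that case uses truncated projective and injective modules, which are rigid but usually not spherical.

\subsection{Organisation}
Section~\ref{sec:background} fixes notation.
In Section~\ref{sec:rank} we extend the mass from objects to morphisms and give a criterion for convergence of stability conditions.
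Sections~\ref{sec:tame} and~\ref{sec:wild} contain the two estimates.
We prove Theorem~\ref{thm:main} in Section~\ref{sec:homeo} and Theorem~\ref{thm:disk} in Section~\ref{sec:disk}.
Appendix~\ref{sec:growth} contains the facts about wild preprojective algebras needed in Section~\ref{sec:wild}.

\section{Background}\label{sec:background}
We work over $\CC$.
The letter $C$ denotes a positive constant, which may change from line to line.
It depends only on $\Gamma$ and $q$ unless we say otherwise.

\subsection{The category}
Let $(a_{ij})$ be the adjacency matrix of $\Gamma$.
Let $\Pi$ be the preprojective algebra, graded by path length, with vertex idempotents $e_i$ and arrow ideal $\rr$.
Let $\dPi$ be the derived preprojective algebra~\cite{Kel}.
It is a non-positively graded dg algebra with $H^0(\dPi)=\Pi$, and it is quasi-isomorphic to $\Pi$ unless $\Gamma$ is Dynkin.
The category $\calC\subset D(\dPi)$ is the triangulated subcategory generated by the simple left modules $P_i$ at the vertices.
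It is Koszul dual to the zig-zag model used in~\cite{BDL}.
Put $P=\bigoplus_iP_i$.

The standard heart $\heart$ consists of the finite-dimensional nilpotent $\Pi$-modules.
We write $H^l$ for its cohomology functors and $E^{\le l}$, $E^{>l}$ for the truncations.
We have $\dim\Ext^1(P_i,P_j)=a_{ij}$, and $P_i$ has a Koszul resolution with terms
\begin{equation}\label{eq:koszul}
\dPi e_i\to\bigoplus_j(\dPi e_j)^{a_{ij}}\to\dPi e_i .
\end{equation}
There are no maps of degree greater than $2$ between objects of $\heart$.
Hence $H^l(E)=0$ implies $E\cong E^{\le l}\oplus E^{>l}$.

We use the Mukai lemma in two forms (see~\cite[\S2]{Huy}).
If $A\to E\to B\xrightarrow{+1}$ is exact, $\Hom(A,B)=0$, and $E$ is rigid, then $A$ and $B$ are rigid.
Also, the stable factors of a spherical object are spherical.

\subsection{Stability conditions}
We follow~\cite{Bri07}.
A stability condition is \emph{standard} if its $[0,1)$-heart is $\heart$, and $\Stab^\circ(\calC)$ is the component containing these.
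The braid group of $\Gamma$ acts on $\calC$, and on perfect $\dPi$-modules, by the spherical twists in the $P_i$.
It preserves $\Stab^\circ(\calC)$.
Every point of $\Stab^\circ(\calC)$ can be made standard by a braid and an element of $\CC$; see~\cite{Bri09} and~\cite[Proposition~4.13]{Ike}.
For each $E$, the function $\tau\mapsto m_\tau(E)$ is continuous~\cite[\S3]{HLR}.

\section{The rank associated to a stability condition}\label{sec:rank}
Let $\tau=(\mathcal P,Z)$ be a stability condition.
For $\theta\in\RR$, let $H_\theta$ be the zeroth cohomology functor for the heart $\mathcal P(\theta,\theta+1]$.
The function $d_\theta=\operatorname{Im}(e^{-i\pi\theta}Z)$ is additive and non-negative on this heart.
For a morphism $f$, set
\begin{equation}\label{eq:crofton}
r_\tau(f)=\kappa\int_\RR q^\theta\,d_\theta(\im H_\theta f)\,d\theta,
\qquad \kappa^{-1}=\int_0^1q^{-t}\sin(\pi t)\,dt .
\end{equation}
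This is a version of the Cauchy--Crofton formula.
For the general passage between functions on objects and ranks of morphisms, see Chuang and Lazarev~\cite{CL}.
We also need the analogues for the standard heart:
\[ \rk_i(f)=\sum_lq^{-l}\dim e_i\im H^l(f),\qquad \rk(f)=\sum_i\rk_i(f),\qquad \ell(E)=\rk(\id_E). \]

\begin{lemma}\label{lem:rank}
We have $r_\tau(\id_E)=m_\tau(E)$ and $r_\tau(f[1])=q\,r_\tau(f)$.
For $f\colon X\to Y$ and $g\colon Y\to W$, we have
\begin{gather}
(1+q)\,r_\tau(f)=q\,m_\tau(X)+m_\tau(Y)-m_\tau(\Cone f),\label{eq:cone}\\
r_\tau(f)+r_\tau(g)-m_\tau(Y)\le r_\tau(gf)\le\min\{r_\tau(f),r_\tau(g)\}.\label{eq:sylvester}
\end{gather}
The same statements hold for $\rk$ and $\ell$.
\end{lemma}
\begin{proof}
By the long exact sequence, $d_\theta(\im H_\theta f)$ is a finite alternating sum of values of $d_\theta H_\theta$ on shifts of $X$, $Y$, and $\Cone f$.
So it is piecewise continuous in $\theta$.
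An HN factor $A$ of phase $\phi$ contributes $\kappa\int_{\phi-1}^\phi q^\theta|Z(A)|\sin\pi(\phi-\theta)\,d\theta=q^\phi|Z(A)|$ to $r_\tau(\id_E)$.
The shift formula is a change of variable.
By exactness, the mass of each vertex of an exact triangle is the sum of the ranks of the two adjacent maps.
Solving these three equations gives~\eqref{eq:cone}.
The inequalities~\eqref{eq:sylvester} hold for the integrands.
\end{proof}

In particular, $m_\tau$ satisfies the triangle inequality, and $m_\tau(E)\le m_\tau(P)\ell(E)$.

\begin{lemma}\label{lem:standard}
Let $\tau$ be standard.
There is a $c>0$ with the following properties.
\begin{enumerate}
\item For every morphism $f$, we have $r_\tau(f)\ge c\rk(f)$.
\item For every epimorphism $u\colon Q\to P_i$ and monomorphism $v\colon P_i\to J$ in $\heart$, we have $r_\tau(u)+r_\tau(v)-m_\tau(P_i)\ge c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\phi^-$ and $\phi^+$ be the least and greatest phases of the $P_i$.
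All objects of $\heart$ have HN phases in $[\phi^-,\phi^+]$.
For $\theta$ in the non-empty interval $I=(\phi^+-1,\phi^-)$, we have $H_\theta=H^0$ and $d_\theta(P_i)>0$ for all $i$.
Integrating over $I+\ZZ$ gives (1).

The map $H_\theta(u)$ is surjective for $\theta<\phi^-$, and $H_\theta(v)$ is injective for $\theta>\phi^+-1$.
Every $\theta$ satisfies one of these conditions, so the integrand in (2) is non-negative.
On $I$ both hold, and the integrand is $q^\theta d_\theta(P_i)$.
\end{proof}

For adjacent vertices $i$ and $j$, let $P_{ij}$ be the universal extension
\[ 0\to P_j^{a_{ij}}\to P_{ij}\to P_i\to0. \]
It is a spherical twist of $P_i$, and its proper submodules are sums of copies of $P_j$.
Let $\mathbf T\subset\Ssph$ be the finite set of all $P_i$ and $P_{ij}$.

Given $\tau$ and $L\in\mathbf T$, refine the HN filtration of $L$ to a filtration with stable factors, and let $X\to L$ be its first step.
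Complete it to an exact triangle
\begin{equation}\label{eq:first}
Y[-1]\xrightarrow{f_{\tau,L}}X\to L\to Y .
\end{equation}
Then $m_\tau(L)=m_\tau(X)+m_\tau(Y)$, so $r_\tau(f_{\tau,L})=0$.

\begin{proposition}[Convergence criterion]\label{prop:criterion}
Let $\tau$ be standard and let $(\tau_n)$ be a net in $\Stab^\circ(\calC)$.
Suppose that $m_{\tau_n}(L)\to m_\tau(L)$ and $\rk(f_{\tau_n,L})\to0$ for all $L\in\mathbf T$.
Then $\tau_n\to\tau$ in $\Stab^\circ(\calC)/\CC$.
\end{proposition}
\begin{proof}
For large $n$, the map $f=f_{\tau_n,L}$ vanishes on $H^l$ for $|l|\le3$.
So in~\eqref{eq:first} we have $H^0(X)\subset L$ and $H^l(X)=0$ for $0<|l|\le3$.
Therefore $X=H^0(X)\oplus X'$ with $\Hom(X',L)=0$.
The inclusion of $X'$ factors through $f$, so $m_{\tau_n}(X')\le r_{\tau_n}(f)=0$.
Thus $X$ is a submodule of $L$.

Taking $L=P_i$, we see that each $P_i$ is $\tau_n$-stable, say of phase $\phi_i$.
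Let $i$ and $j$ be adjacent, and put $\psi=\phi_i-\phi_j$.
There are non-zero extensions between $P_i$ and $P_j$ in both directions, so $|\psi|<1$.
Consider
\[ D_{ij}=m_{\tau_n}(P_i)+a_{ij}m_{\tau_n}(P_j)-m_{\tau_n}(P_{ij}). \]
If $\psi\le0$, then $D_{ij}=0$.
If $\psi>0$, then $P_{ij}$ is $\tau_n$-stable.
Indeed, its first stable factor would otherwise be $P_j$, which would make $P_{ij}$ semi-stable of phase $\phi_j$; its central charge does not allow this.
So $D_{ij}$ is a continuous function of $\psi$ and the masses of $P_i$ and $P_j$, and the same function computes $D_{ij}$ for $\tau$.

With the two masses fixed, this function is strictly increasing for $0<\psi<1$.
To see this, put $s=1-\frac{\sqrt{-1}}{\pi}\log q$.
A semi-stable object of central charge $z$ has mass $|z^s|$, where the branch is given by the phase.
Vary the central charge $z_1$ of $P_i$ by $\dot z_1/z_1=\sqrt{-1}\,\bar s$.
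This increases $\psi$ and fixes $|z_1^s|$.
For the central charge $z$ of $P_{ij}$, the derivative of $\log|z^s|$ is $-|s|^2\operatorname{Im}(z_1/z)<0$.

It follows that $D_{ij}-D_{ji}$ is strictly increasing in $\psi\in(-1,1)$.
Since the masses converge, so do the phase differences $\psi$, and their limits are those of $\tau$.
Rotate $\tau$ so that the phases of the $P_i$ lie in $(0,1)$.
Act on $\tau_n$ by $\CC$ so that one chosen $P_i$ has the same phase and mass as for $\tau$.
As $\Gamma$ is connected, the phases and central charges of all the $P_i$ now converge.
So $\tau_n$ is eventually standard, and it converges to $\tau$.
\end{proof}

\section{The Dynkin and affine cases}\label{sec:tame}
In this section, $\Gamma$ is Dynkin or affine.

\begin{theorem}[Uniform convergence]\label{thm:uniform}
Let $(\tau_n)$ be a net in $\Stab^\circ(\calC)$ such that $m_{\tau_n}$ converges pointwise on $\Ssph$ to a real-valued function $m$.
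Then
\[ \sup_{S\in\Ssph}\frac{|m_{\tau_n}(S)-m(S)|}{\ell(S)}\to0. \]
\end{theorem}

We cut a spherical object into rigid pieces of bounded cohomological width, and show that such pieces form a totally bounded family.
The following functor controls the cost of cutting.

\begin{lemma}\label{lem:K}
There is an exact endofunctor $K$ of $D(\dPi)$ and a constant $c_K>0$ such that $K(\dPi e_i)\in\calC$ for all $i$, and $m_\tau(KS)=c_Km_\tau(S)$ for all $\tau$ and all $S\in\Ssph$.
Moreover, a fixed power $\rr^t$ annihilates the cohomology of every $S\in\Ssph$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be affine.
Then $\Pi$ is a finite module over its centre, which is the coordinate ring of a Kleinian singularity~\cite{CBH}.
Choose homogeneous central elements $z_1,z_2$ of positive degree such that $\Pi/(z_1,z_2)$ is finite-dimensional.
Let $K$ be the tensor product with their Koszul complex.
Then $K(\Pi)$ has finite-dimensional nilpotent cohomology.
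Each $z_k$ acts on $S$ by a scalar, and nilpotently on its cohomology, so it acts by zero.
Hence $KS\cong S\oplus S[1]^2\oplus S[2]$, and the cohomology of $S$ is a module over $\Pi/(z_1,z_2)$.

Let $\Gamma$ be Dynkin, so that $\Pi$ is finite-dimensional.
Let $\Delta$ be the positive braid lifting the longest element of the Weyl group.
Its successive twists perform one simple tilt for each positive root, and $\Delta\heart=\heart[-1]$.
This gives the familiar formula $\Delta^2P_i\cong P_i[-2]$.
Since $\Delta^2$ is central and every spherical object is a braid image of a shift of some $P_i$~\cite{BDL2}, we have $\Delta^2S\cong S[-2]$.
Let $K$ be the cone of the natural transformation $\id\to\Delta^2$, formed at the level of bimodules.
Each twist changes a perfect module by an object of $\calC$, so $K(\dPi e_i)\in\calC$.
Finally, $\Hom(S,S[-2])=0$ gives $KS\cong S[-2]\oplus S[1]$.
\end{proof}

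By~\eqref{eq:koszul}, $K$ preserves $\calC$.
Let $\mathcal M=\{\tau\in\Stab^\circ(\calC)\mid m_\tau(P)\le1\}$.
For $E\in\calC$, define a function $\widehat E$ on $\mathcal M$ by $\widehat E(\tau)=m_\tau(KE)$.
The assignment $E\mapsto\widehat E$ is additive on direct sums and subadditive on triangles, and $\|\widehat E\|_\infty\le C\ell(E)$.

\begin{lemma}\label{lem:window}
Fix $N$.
Let $E$ range over the non-zero rigid objects whose cohomology lies in $N$ consecutive degrees and is annihilated by $\rr^t$.
Then the functions $\widehat E/\ell(E)$ form a totally bounded set for the supremum norm.
\end{lemma}
\begin{proof}
Constants in this proof may depend on $N$.
Shifting does not change $\widehat E/\ell(E)$, so we take the degrees to be $1,\dots,N$.

We first filter $E$, as in the string parametrisation of crystals~\cite{KS}.
If $E=E^{\le l}$, let $E'$ be the fibre of the universal map from $E$ to a sum of copies of $P_i[-l]$.
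This removes the $P_i$-part of the top of $H^l(E)$.
We have $\Hom(E',P_i[-l])=0$, because $\Ext^1(P_i,P_i)=0$.
Cycling $t$ times through the vertices removes all of $H^l(E)$.
So there is a fixed sequence $X_1,\dots,X_k$ of shifted simples such that every $E$ has a filtration $0=E_0\to\dots\to E_k=E$ with
\[ \Cone(E_{j-1}\to E_j)=X_j^{n_j},\qquad \Hom(E_{j-1},X_j)=0. \]
Call $\mathbf n=(n_1,\dots,n_k)$ the \emph{type} of $E$.
By the Mukai lemma, every $E_j$ is rigid.

Write $E_j=\Cone(f)$ for $f\colon X_j^{n_j}[-1]\to E_{j-1}$, and let $\iota\colon E_{j-1}\to E_j$ be the next map.
We claim that the orbit of $f$ under $\Aut(E_{j-1})\times\mathrm{GL}_{n_j}$ is Zariski open; the argument is that of~\cite{DK}.
Let $h$ have the same source and target as $f$.
Since $E_j$ is rigid, $\iota h=wf$ for some $w\colon E_{j-1}\to E_j$.
Since $\Hom(E_{j-1},X_j)=0$, we have $w=\iota u$ for some $u$.
Then $\iota(h-uf)=0$, so $h=uf+fv$ for some $v$.
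Thus the orbit map has surjective differential.

Now let $E$ and $E'$ have types $\mathbf n$ and $\mathbf n'$, at $\ell^1$-distance $\delta$.
By induction on $j$, we construct objects $W_j$ with maps to $E_j$ and $E_j'$ whose cones have $\ell\le C\delta$.
Start with $W_0=0$.
Let $U$, $V$, and $V'$ be the spaces of maps from $X_j[-1]$ to $W_{j-1}$, $E_{j-1}$, and $E'_{j-1}$.
The images of $U$ in $V$ and $V'$ have complements $V_0$ and $V_0'$ of dimension at most $C\delta$.
Choose a general linear map
\[ (u,v_0,v_0')\colon\CC^{\max(n_j,n_j')}\to U\oplus V_0\oplus V_0'. \]
Then $u+v_0\colon\CC^{n_j}\to V$ and $u+v_0'\colon\CC^{n_j'}\to V'$ lie in the open orbits, so their cones are $E_j$ and $E_j'$.
Let $G\subset\CC^{\min(n_j,n_j')}$ be the common kernel of $v_0$ and $v_0'$, and put
\[ W_j=\Cone(u\colon G\otimes X_j[-1]\to W_{j-1}). \]
By the $3\times3$ lemma, there is a map $W_j\to E_j$ whose cone is an extension of $X_j^{n_j-\dim G}$ by $\Cone(W_{j-1}\to E_{j-1})$.
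The same holds for $E_j'$, which completes the induction.

We conclude that $\|\widehat E-\widehat{E'}\|_\infty\le C|\mathbf n-\mathbf n'|$.
Applying this to the rigid objects $E^{\oplus|\mathbf n'|}$ and $E'^{\oplus|\mathbf n|}$ shows that $\widehat E/|\mathbf n|$ is a Lipschitz function of the point $\mathbf n/|\mathbf n|$ of a simplex.
The ratio $|\mathbf n|/\ell(E)$ is bounded, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
The numbers $m_{\tau_n}(P)$ are eventually bounded, so after a common rescaling we may assume that $\tau_n\in\mathcal M$.
We have $\widehat S(\tau)=c_Km_\tau(S)$.
It therefore suffices to show that $\{\widehat S/\ell(S)\mid S\in\Ssph\}$ is totally bounded.

Fix $N$ and $S$.
Choose a residue class $\mathcal L$ modulo $N$ with
\[ \sum_{l\in\mathcal L}q^{-l}\dim H^l(S)\le\ell(S)/N. \]
For $l\in\mathcal L$, consider the triangle
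\[ S^{\le l}\to S^{\le l+N}\to B_l\xrightarrow{g_l}S^{\le l}[1]. \]
The objects $B_l$ are rigid by the Mukai lemma.
Take a map $F\to S^{\le l}[1]$ that is surjective on $H^{l-1}$, where $F$ is a sum of $\dim H^l(S)$ modules of the form $\dPi e_i[1-l]$.
Its cone has cohomology in degrees at most $l-2$.
By~\eqref{eq:koszul}, $B_l$ is an iterated extension of modules $\dPi e_i[-j]$ with $j\ge l-1$, so it has no non-zero maps to this cone.
Hence $g_l$ factors through $F$, and for $\tau\in\mathcal M$ we get
\[ r_\tau(Kg_l)\le m_\tau(KF)\le Cq^{-l}\dim H^l(S). \]
Summing~\eqref{eq:cone} over $l\in\mathcal L$ gives $\|\widehat S-\sum_l\widehat{B_l}\|_\infty\le C\ell(S)/N$, with $C$ independent of $N$.
Since $\ell(S)=\sum_l\ell(B_l)$, the function $\widehat S/\ell(S)$ is within $C/N$ of the convex hull of the set in Lemma~\ref{lem:window}.
This convex hull is totally bounded, and $N$ is arbitrary.
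\end{proof}

\section{The wild case}\label{sec:wild}
In this section, $\Gamma$ is wild.
Let $\Lambda$ be the $\rr$-adic completion of $\Pi$.
We regard $\calC$ as the derived category of complexes of $\Lambda$-modules with finite-dimensional total cohomology.
For $R\ge1$, let $f_i^R$ be the composite
\[ \Lambda e_i/\rr^Re_i\twoheadrightarrow P_i\hookrightarrow(e_i\Lambda/e_i\rr^R)^* . \]

\begin{theorem}[Uniform lower bound]\label{thm:wild}
For every $\eps>0$ there is an $R$ such that for every $\tau\in\Stab^\circ(\calC)$ and every morphism $f\colon X\to Y$ of $\calC$,
\[ r_\tau(f)\ge\sum_ir_\tau(f_i^R)\rk_i(f)-\eps\,m_\tau(P)\bigl(\ell(X)+\ell(Y)\bigr). \]
\end{theorem}

We first prove the analogous inequality for a generic complex of projective modules.
We then approximate the integrand of~\eqref{eq:crofton} by such complexes.
We use the notation $\|\cdot\|$, $\mu$, $\lambda$, $b(F)$, and $F^\vee$ of Appendix~\ref{sec:growth}.

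\subsection{Generic complexes}
Let $M$ be a bounded complex of finitely generated projective right $\Lambda$-modules.
Set
\[ |M|=\sum_kq^{-k}b(M^k),\qquad r_M(f)=\sum_nq^{-n}\dim\im H^n(M\otimes f),\qquad m_M(E)=r_M(\id_E). \]
Then~\eqref{eq:cone} holds for $r_M$ and $m_M$, and $m_M(E)\le|M|\,\ell(E)$.
If $M$ is minimal, then $|M|=m_M(P)$.

\begin{definition}\label{def:generic}
The complex $M$ is \emph{$R$-generic} if both $M$ and $M^\vee$ have the following property, stated here for $M$.
If $\varphi\colon M^k\to M^{k+1}$ is $\Lambda$-linear with $\varphi d=0$ and $d\varphi=0$, and if $v\in M^k$ satisfies $dv\in M^{k+1}\rr^R$, then $\varphi(v)\in dM^k+M^{k+1}\rr^R$.
\end{definition}

The next lemma is the key step.
It says that approximate cycles in a generic complex can be corrected so that their boundaries lie in a submodule with few generators.
Subspaces below are compatible with the idempotents $e_i$.

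\begin{lemma}\label{lem:cycles}
For every $\eps>0$, the following holds for all sufficiently large $R$.
Let $M$ be $R$-generic, put $b=b(M^k)+b(M^{k+1})$, and let $V\subset M^k$ be a finite-dimensional subspace with $dV\subset M^{k+1}\rr^R$.
Then there are a subspace $V'\subset V$ of codimension at most $\eps b$, and a submodule $W\subset\ker d^{k+1}$ with at most $\eps b$ generators, such that
\[ dV'\subset W+d(M^k\rr). \]
\end{lemma}
\begin{proof}
We begin with an observation.
Let $F$ be finitely generated projective, let $N=F/B$ be finitely presented, and suppose that $\dim N/N\rr^s\le Cb$.
Then $\dim N\rr^j/N\rr^{j+1}\le Cb/s$ for some $j<s$.
By Nakayama's lemma, $F\rr^j\subset W_0+B$ for a submodule $W_0\subset F$ with at most $Cb/s$ generators.
Therefore
\begin{equation}\label{eq:thin}
F\rr^s\subset W_0+B\rr .
\end{equation}
We apply this twice, with constants $C$ independent of $s$.
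Fix $s$ so that $C/s\le\eps$ both times.

Let $L$ be the dual of the kernel of $(M^k)^\vee\to(M^{k-1})^\vee$, and let $\pi\colon M^k\to L$ be the natural map.
By Lemma~\ref{lem:kernel}(1), $L$ is finitely generated projective and $\dim\coker\pi\le Cb$.
We have $\pi d^{k-1}=0$, and $d^k=d'\pi$ for some $d'\colon L\to M^{k+1}$.
Also $d^{k+1}d'=0$, because $\Lambda$ has zero socle.

\emph{Case 1: $\pi(V)\subset L\rr^s$.}
By~\eqref{eq:thin}, we have $\pi(V)\subset W_0+\pi(M^k\rr)$.
Take $V'=V$ and $W=d'W_0$.

\emph{Case 2: $\pi(V)\not\subset L\rr^s$.}
Then there are $v\in Ve_i$ and a coordinate $\pi_a\colon M^k\to e_a\Lambda$ of $\pi$ such that $x=\pi_a(v)\notin\rr^s$.
Put $\Omega=\ker d^{k+1}$, $B=dM^k$, and $N=\Omega/B$.
For $z\in\Omega$, apply genericity to $\varphi=z\,\pi_a(-)$.
This gives
\begin{equation}\label{eq:killed}
\Omega x\subset B+(\Omega\cap M^{k+1}\rr^R).
\end{equation}
We use~\eqref{eq:killed} to bound $h(s)$, where $h(j)=\|N/N\rr^j\|$.

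Let $R'>s$ be an integer, to be chosen in terms of $s$ and $\Gamma$.
By Lemma~\ref{lem:kernel}(2), for large $R$ the image of $\Omega\cap M^{k+1}\rr^R$ in $\Omega/\Omega\rr^{R'}$ has dimension at most $\min(\eps,1)\,b$.
The quotient of $N/N\rr^{R'}$ by this image is annihilated by $x$, and it has at most $b(\Omega)\le Cb$ generators.
Lemma~\ref{lem:growth}(2), applied to the lowest degree term of $x$, gives
\begin{equation}\label{eq:upper}
h(R')\le C_s'\lambda_s^{R'}b,\qquad 1<\lambda_s<\lambda,
\end{equation}
where $C'_s$ and $\lambda_s$ depend only on $s$ and $\Gamma$.

For a lower bound, divide the complex~\eqref{eq:tor} for $N$ by the subcomplex whose three terms come from $N\rr^{j-1}$, $N\rr^j$, and $N\rr^{j+1}$.
The last map of the subcomplex is surjective.
So the middle homology of the quotient is a quotient of $\Tor_1(N,P_i)$, which has dimension at most $b$.
Summing with the weights $p_i$ gives
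\[ \mu h(j)\le h(j-1)+h(j+1)+C_0b\qquad(j\ge1), \]
where $C_0=\sum_ip_i$.
Put $u(j)=h(j)-C_0b/(\mu-2)$.
Then $u$ is non-decreasing, and
\[ u(j+1)-\lambda^{-1}u(j)\ge\lambda\bigl(u(j)-\lambda^{-1}u(j-1)\bigr). \]
If $u(s)>b$, it follows that $h(R')>\lambda^{R'-s}(1-\lambda^{-1})b$.
Choose $R'$ so large that this contradicts~\eqref{eq:upper}.
Then $h(s)\le Cb$, with $C$ independent of $s$.

Now~\eqref{eq:thin} gives $\Omega\rr^s\subset W+B\rr$ for a submodule $W\subset\Omega$ with at most $\eps b$ generators.
Take $V'=\{v\in V\mid dv\in\Omega\rr^{R'}\}$.
It has codimension at most $\eps b$ by the choice of $R$.
\end{proof}

\begin{proposition}\label{prop:generic}
For every $\eps>0$ there is an $R$ such that for every minimal $R$-generic complex $M$ and every morphism $f\colon X\to Y$ of $\calC$,
\[ r_M(f)\ge\sum_ir_M(f_i^R)\rk_i(f)-\eps\,m_M(P)\bigl(\ell(X)+\ell(Y)\bigr). \]
\end{proposition}
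\begin{proof}
Take $R$ from Lemma~\ref{lem:cycles}.
It suffices to prove the inequality with $C\eps$ in place of $\eps$.

Let $\alpha_{k,i}=\dim\im H^k(M\otimes f_i^R)$.
By definition, there are $\alpha_{k,i}$ elements $v\in M^ke_i$ and $\alpha_{k,i}$ maps $\xi\colon M^k\to e_i\Lambda$ such that $dv$ and $\xi d$ vanish modulo $\rr^R$, and the matrix $(\xi(v))$ is invertible modulo $\rr$.
Apply Lemma~\ref{lem:cycles} to the span of the $v$ in $M$, and to the span of the $\xi$ in $M^\vee$.
Shrink the resulting subspaces until the pairing modulo $\rr$ is perfect again.
This lowers the dimension by at most the sum of the two codimensions.
Now correct each basis vector $v$ by an element of $M^k\rr$, so that $dv$ lies in the submodule given by the lemma, and do the same for each $\xi$.
The pairing modulo $\rr$ does not change.

We obtain projective modules $\Phi^k=\bigoplus_i(e_i\Lambda)^{\alpha'_{k,i}}$ and maps $\Phi^k\to M^k\to\Phi^k$ with invertible composite, where
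\[ \alpha'_{k,i}\le\alpha_{k,i},\qquad\sum_{k,i}q^{-k}(\alpha_{k,i}-\alpha'_{k,i})\le C\eps|M|. \]
The map $\Phi^k\to M^k\to M^{k+1}$ factors through a map $W^{k+1}\to\ker d^{k+1}$ from a projective module.
Dually, $M^{k-1}\to M^k\to\Phi^k$ factors through a map $\coker d^{k-2}\to U^{k-1}$ to a projective module.
Regard $\Phi$, $W$, and $U$ as complexes with zero differential.
Then $|W|+|U|\le C\eps|M|$.

Let $\Phi'=\Phi\oplus W$ with differential $\Phi^k\to W^{k+1}$, and let $\Phi''=\Phi\oplus U$ with differential $U^{k-1}\to\Phi^k$.
The maps above define chain maps $\Phi'\to M\to\Phi''$.
In the cone of their composite, cancel the invertible components $\Phi^k\to\Phi^k$.
What remains is a homotopy equivalent complex $G$ with $|G|\le C\eps|M|$.
The map $\Phi'\otimes X\to\Phi''\otimes Y$ factors through $M\otimes f$, so
\[ r_M(f)\ge r_{\Phi'}(f)-C\eps|M|\,\ell(Y). \]
The triangle $W\to\Phi'\to\Phi\xrightarrow{+1}$ and~\eqref{eq:cone} show that $r_{\Phi'}(f)$ and $r_\Phi(f)$ differ by at most $C\eps|M|(\ell(X)+\ell(Y))$.
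Finally,
\[ r_\Phi(f)=\sum_{k,i}q^{-k}\alpha'_{k,i}\rk_i(f)\ge\sum_ir_M(f_i^R)\rk_i(f)-C\eps|M|\,\ell(X).\qedhere \]
\end{proof}

\subsection{From stability conditions to complexes}
We use the following theorem of Fei~\cite[\S3]{Fei}.
Let $L$ be a finite-dimensional module over a finite-dimensional basic algebra, and let $g$ be an integral linear function on dimension vectors.
For all sufficiently divisible $N$, a general map $G_-\to G_+$ of projective modules of weight $Ng$ satisfies
\begin{equation}\label{eq:fei}
\dim\ker\bigl(\Hom(G_+,L)\to\Hom(G_-,L)\bigr)=N\max_{L'\subset L}g(L').
\end{equation}
Here the weight is the function $\dim\Hom(G_+,-)-\dim\Hom(G_-,-)$, and $G_+$ and $G_-$ have no common summand.

\begin{proof}[Proof of Theorem~\ref{thm:wild}]
Take $R$ from Proposition~\ref{prop:generic}.
The action of $\CC$ scales both sides of the inequality by the same factor.
So we may assume that $\tau=\beta\tau_0$ for a braid $\beta$ and a standard $\tau_0$, with central charge $Z_0$.
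Put
\[ r_\theta(f)=\sum_nq^{-n}d_\theta(\im H_\theta(f[n])),\qquad m_\theta(E)=r_\theta(\id_E). \]
Then $r_\tau=\kappa\int_0^1q^\theta r_\theta\,d\theta$.
It suffices to prove the inequality for $r_\theta$ and $m_\theta$, for all but finitely many $\theta\in(0,1)$.

Let $\mathcal E$ consist of $P$ and the sources, targets, and cones of $f$ and of the $f_i^R$.
The $\tau_0$-HN factors of the objects of $\beta^{-1}\mathcal E$ are shifts of finitely many semi-stable modules $L$.
Let $\theta$ differ from their phases, and put $g_\theta=\operatorname{Im}(e^{-i\pi\theta}Z_0)$.
If $L$ has phase greater than $\theta$, then $g_\theta$ is positive on its non-zero quotients.
Otherwise, $g_\theta$ is negative on its non-zero submodules.
These finitely many inequalities persist for rational $g$ near $g_\theta$.

Apply~\eqref{eq:fei} over a finite-dimensional quotient of $\Lambda$, and lift to a complex $G$ of projective $\Lambda$-modules in degrees $-1$ and $0$, of weight $Ng$.
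Then $\Hom^\bullet(G,L)$ lies in degree $0$ for the first kind of $L$, and in degree $1$ for the second.
Let $M$ be a minimal complex representing $(\beta G)^\vee$.
If $A$ is a $\tau$-HN factor of an object of $\mathcal E$, shifted into $\mathcal P(\theta,\theta+1]$, then
\begin{equation}\label{eq:concentrated}
H^\bullet(M\otimes A)\text{ lies in degree }0\text{ and has dimension }Ng(\beta^{-1}A).
\end{equation}
Consequently,
\begin{equation}\label{eq:dims}
\dim H^n(M\otimes E)=Ng\bigl(\beta^{-1}H_\theta(E[n])\bigr)\qquad(E\in\mathcal E).
\end{equation}

We check that $M$ is $R$-generic.
Given $\varphi$ as in Definition~\ref{def:generic}, let $M_t$ be the complex obtained by replacing $d^k$ with $d^k+t\varphi$.
By semicontinuity and constancy of the Euler characteristic, \eqref{eq:concentrated} holds for $M_t$ for general $t\in\CC$.
Hence so does~\eqref{eq:dims}.
For a module $E\in\mathcal E$, it follows that $(d^k+t\varphi)\otimes E$ and $d^k\otimes E$ have the same rank for general $t$.
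So $\varphi\otimes E$ maps the kernel of $d^k\otimes E$ into its image.
Taking $E$ to be the source of $f_i^R$ gives the required property of $M$.
Taking $E$ to be the target and transposing gives the property of $M^\vee$.

Apply Proposition~\ref{prop:generic} to $M$, divide by $N$, and let $g\to g_\theta$.
By~\eqref{eq:dims}, $m_M/N\to m_\theta$ on $\mathcal E$.
By~\eqref{eq:cone}, $r_M/N\to r_\theta$ on $f$ and on the $f_i^R$.
\end{proof}

\section{Homeomorphism onto the image}\label{sec:homeo}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\bfS_0=\Srig$ if $\Gamma$ is wild, and $\bfS_0=\Ssph$ otherwise.
This subset of $\bfS$ is invariant under the braid group.
Let $(\tau_n)$ be a net with $m_q(\tau_n)\to m_q(\tau)$.
After rescaling and applying a braid, we may assume that $\tau$ is standard and that $m_{\tau_n}\to m_\tau$ pointwise on $\bfS_0$.
We verify the hypothesis of Proposition~\ref{prop:criterion}.
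Fix $L\in\mathbf T$, and write $f_n\colon Y_n[-1]\to X_n$ for the map $f_{\tau_n,L}$ in~\eqref{eq:first}.
Let $c$ be the constant of Lemma~\ref{lem:standard} for $\tau$.

Suppose that $\Gamma$ is Dynkin or affine.
Since $m_\tau\ge c\ell$, Theorem~\ref{thm:uniform} gives $m_\tau\le(1+o(1))m_{\tau_n}$ uniformly on $\Ssph$.
The $\tau_n$-stable factors $A_j$ of $L$ lie in $\Ssph$.
Hence
\[ m_\tau(X_n)+m_\tau(Y_n)\le\sum_jm_\tau(A_j)\le(1+o(1))\,m_{\tau_n}(L)=m_\tau(L)+o(1). \]
By~\eqref{eq:cone}, $r_\tau(f_n)\to0$.
By Lemma~\ref{lem:standard}(1), $\rk(f_n)\to0$.

Suppose that $\Gamma$ is wild.
Fix $\eps>0$ and take $R$ from Theorem~\ref{thm:wild}.
Let $I\subset\rr^R$ be the $R$th power of the product, in some order, of the ideals $\Lambda(1-e_j)\Lambda$.
By~\cite{BIRS}, the quotient of $\Lambda$ by any product of these ideals is finite-dimensional and rigid, as a left and as a right module.
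Consider
\[ u_i\colon(\Lambda/I)e_i\twoheadrightarrow P_i,\qquad v_i\colon P_i\hookrightarrow(e_i(\Lambda/I))^*. \]
Since $\Gamma$ has no loops, $\Hom(\ker u_i,P_i)=0$ and $\Hom(P_i,\coker v_i)=0$.
So $\ker u_i$ and $\coker v_i$ are rigid by the Mukai lemma.
Every module is semi-stable when the $P_i$ have equal phases, so all these modules lie in $\Srig$.
By~\eqref{eq:cone}, the $\tau_n$-ranks of $u_i$ and $v_i$ converge to their $\tau$-ranks.
The map $v_iu_i$ factors through $f_i^R$.
Therefore~\eqref{eq:sylvester} and Lemma~\ref{lem:standard}(2) give $r_{\tau_n}(f_i^R)\ge c/2$ for large $n$.

We have $r_{\tau_n}(f_n)=0$ and $\ell(X_n)+\ell(Y_n)=\ell(L)+(1+q)\rk(f_n)$.
So for large $n$, Theorem~\ref{thm:wild} yields
\[ \tfrac c2\rk(f_n)\le C\eps\,m_\tau(P)\bigl(\ell(L)+\rk(f_n)\bigr). \]
As $\eps$ is arbitrary, $\rk(f_n)\to0$.

In both cases $\tau_n\to\tau$ in $\Stab^\circ(\calC)/\CC$.
So the continuous map $m_q$ is injective and has a continuous inverse on its image.
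The image is locally compact, and hence open in its closure in the Hausdorff space $\PP^\bfS$.
The closure is compact by~\cite[Proposition~4.1]{BDL}, since $\bfS$ contains the generators $P_i$.
\end{proof}

\section{The \texorpdfstring{$\widehat A_1$}{affine A1} case}\label{sec:disk}
Let $\Gamma=\widehat A_1$, $q=1$, and $\bfS=\Ssph$.
We use the following consequences of the automaton in~\cite[\S8]{BDL}.
\begin{enumerate}
\item Each $S\in\bfS$ has a primitive label $v(S)=(a,c)\in\ZZ^2/\pm$.
The labelling is equivariant for a homomorphism from the braid group onto the level two subgroup $G\subset\mathrm{PSL}_2(\ZZ)$.
There are objects $P_k$, for $k\in\ZZ$, with labels $(k,1)$, and $\overline{\hom}(P_k,S)=2|a-kc|$.
\item The space $\Stab^\circ(\calC)/\CC$ is covered by the braid translates of a set $D$.
The set $D$ is parametrised by the points $z\notin\ZZ$ of a closed half plane bounded by $\RR$, and $m_z(P_k)=|k-z|$.
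\item If $v(S)=\alpha(k,1)+\alpha'(k+1,1)$ with $\alpha,\alpha'\ge0$, then $m_z(S)=\alpha\,m_z(P_k)+\alpha'm_z(P_{k+1})$.
\end{enumerate}
The proof regards the Gromov coordinates of~\cite{BDL} as a measure on the circle.

\begin{proof}[Proof of Theorem~\ref{thm:disk}]
Represent points of $\PP^1(\RR)$ by unit vectors.
A probability measure $\nu$ on $\PP^1(\RR)$ defines a seminorm $N_\nu(v)=\int|\det(u,v)|\,d\nu(u)$.
As a function of the angle of a unit vector, it satisfies $N_\nu''+N_\nu=2\nu$.
The directions of the labels are dense.
So $\nu\mapsto[N_\nu\circ v]$ is a continuous injection of the compact space of probability measures into $\PP^\bfS$, and hence an embedding.
We identify this space with its image.
A braid moves the support of a measure by its image in $G$.

For $z$ in the closed half plane, put $x_k=\frac12(|k-1-z|+|k+1-z|)-|k-z|$.
These numbers are non-negative, sum to $1$, and are $O(|k|^{-3})$.
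Then
\[ m_z(S)=\sum_kx_k|a-kc|. \]
Indeed, after division by $|c|$, both sides are piecewise linear in $t=a/c$, with the same changes of slope.
Each has the form $|t-t_0|+o(1)$ as $t\to\pm\infty$ for some $t_0$, so their affine difference is zero.

If $z$ is not real, the corresponding measure has support $\ZZ\cup\{\infty\}$.
As $z$ runs through $[k,k+1]$, it runs through the probability measures on $\{k,k+1\}$.
As $z\to\infty$, we have $m_z(S)/|z|\to|c|$, which corresponds to the Dirac measure at $\infty$.
The measure determines the $x_k$, and these determine $z$.
So the closure $\overline D$ of the image of $D$ is a closed disk.

In the closed Klein disk, let $H$ be the convex hull of $\ZZ\cup\{\infty\}$.
Its translates $gH$, for $g\in G$, tile the open disk, because each Farey triangle has exactly one vertex in the orbit $G\infty$.
The stabiliser of $H$ is generated by translation by $2$, and it preserves $\overline D$.
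We define a map $\Psi$ from the closed Klein disk to the space of measures.
On the circle, put $\Psi(u)=\delta_u$.
On a side of a tile, with ends $u$ and $u'$, put
\[ \Psi(tu+(1-t)u')=t\delta_u+(1-t)\delta_{u'}. \]
This maps the boundary of each tile $gH$ homeomorphically onto the boundary of $g\overline D$.
Extend it to a homeomorphism $gH\to g\overline D$.

The map $\Psi$ is injective, since the support of $\Psi(y)$ determines the open tile, open side, or point of the circle that contains $y$.
Only finitely many tiles have diameter larger than a given positive number, and $\Psi$ maps each tile to measures supported on its vertices.
So $\Psi$ is continuous, and hence an embedding.
It maps the open disk onto the image of the mass map, and therefore maps the closed disk onto its closure.
By (1), the $\overline{\hom}$ functionals are the Dirac measures at a dense set of points of the circle.
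\end{proof}

\appendix
\section{Growth over wild preprojective algebras}\label{sec:growth}
Let $\Gamma$ be wild.
Its adjacency matrix has Perron--Frobenius eigenvalue $\mu=\lambda+\lambda^{-1}$ with $\lambda>1$.
Let $(p_i)$ be the positive eigenvector whose least entry is $1$, attained at a vertex $o$.
For a right module $N$, put $\|N\|=\sum_ip_i\dim Ne_i$.
For a finitely generated projective $\Lambda$-module $F$, let $b(F)$ be its number of indecomposable summands, and let $F^\vee=\Hom_\Lambda(F,\Lambda)$.
Since $\Lambda\cong\Lambda^{\mathrm{op}}$, everything below also holds for left modules.

The resolution~\eqref{eq:koszul} is exact over $\Pi$ and $\Lambda$ (see~\cite{EE,BIRS}).
So $\Tor_\bullet(N,P_i)$ is the homology of
\begin{equation}\label{eq:tor}
Ne_i\to\bigoplus_j(Ne_j)^{a_{ij}}\to Ne_i ,
\end{equation}
and $\Tor_2(N,P)$ is the socle of $N$.
Also $\Ext^\bullet(P_i,\Lambda)$ is one-dimensional and lies in degree $2$.
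We work with pseudocompact $\Lambda$-modules and completed tensor products~\cite{Bru}.
Every such module has projective dimension at most $2$, and at most $1$ if its socle is zero.

\begin{lemma}\label{lem:growth}
\begin{enumerate}
\item Let $F$ be a finitely generated graded projective $\Pi$-module generated in degree $0$.
Every graded submodule $Y\subset F$ satisfies $\|Y_{j+1}\|\ge\lambda\|Y_j\|$.
\item For every $s$ there are constants $C_s$ and $1<\lambda_s<\lambda$ such that $\dim(\Pi/\Pi x\Pi)_j\le C_s\lambda_s^j$ for every non-zero homogeneous $x\in e_a\Pi e_i$ of degree less than $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\partial_j(W)=\|W_{j+1}\|-\lambda\|W_j\|$, an additive function of the graded module $W$.
For $m\ge0$, the part of~\eqref{eq:tor} for $F$ in degrees $m-1$, $m$, $m+1$ is a short exact sequence.
So $\partial_m(F)=\lambda^{-1}\partial_{m-1}(F)=\lambda^{-m-1}\|F_0\|$.

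Fix $j\ge0$, and let $Y'\supset Y$ be the largest graded submodule with $Y'_{j+1}=Y_{j+1}$.
For $m\le j$, an element of $F_{m-1}$ lies in $Y'$ if all its multiples by arrows do.
So the corresponding part of~\eqref{eq:tor} for $Y'$ is left exact.
Therefore
\begin{equation}\label{eq:saturate}
\partial_j(Y)\ge\partial_j(Y'),\qquad\partial_m(Y')\ge\lambda^{-1}\partial_{m-1}(Y')\quad(0\le m\le j).
\end{equation}
Since $\partial_{-1}(Y')\ge0$, this proves (1).

We record two more consequences for a quotient $W=F/Y$ with $W_j\ne0$.
\begin{enumerate}
\item[(a)] \emph{If $\partial_j(W)\ge0$, then $\|W_{j+1}\|\ge\lambda^{j+1}$.}
By~\eqref{eq:saturate}, $\partial_m(F/Y')\ge0$ for all $m\le j$.
Also $(F/Y')_{j+1}=W_{j+1}\ne0$, so $\|(F/Y')_0\|\ge1$.
\item[(b)] \emph{If $F=e_o\Pi$ and $Y$ is non-zero in some degree at most $j$, then $\partial_j(W)<0$.}
This is clear if $W_{j+1}=0$.
Otherwise the lowest degree $m$ of $Y'$ satisfies $1\le m\le j$, and $\partial_{m-1}(Y')\ge1$.
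So $\partial_j(Y)\ge\lambda^{-j}>\partial_j(F)$.
\end{enumerate}

We now prove (2).
The algebra $\Pi/\Pi e_o\Pi$ is the preprojective algebra of $\Gamma\setminus\{o\}$, whose adjacency matrix has spectral radius less than $\mu$.
So its degree $m$ part has dimension $O(\lambda_0^m)$ for some $\lambda_0<\lambda$.
By (1), $\|\Pi_mx\|\ge\lambda^m$.
Comparing these bounds shows that $e_o\Pi x$ contains a non-zero homogeneous element $y$ of degree at most $s'$, where $s'$ depends only on $s$ and $\Gamma$.

Put $A=\Pi/\Pi x\Pi$, and let $t$ be large in terms of $s'$.
We claim that $\partial_t(W)<0$ for every graded quotient $W$ of any $e_kA$ with $W_t\ne0$.
If not, choose a counterexample with $\dim W_t$ least.
By (a), $\|W_{t+1}\|\ge\lambda^{t+1}$.
The quotient of $W$ by the submodule generated by $W_{\le t-s'}e_o$ has dimension $O(\lambda_0^t)$ in degree $t+1$.
So there is a homogeneous $w\in We_o$ of degree at most $t-s'$ with $(w\Pi)_t\ne0$.
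Since $wy=0$, statement (b) gives $\partial_t(w\Pi)<0$.
Then $\partial_t(W/w\Pi)>0$, and $W/w\Pi$ is a smaller counterexample.
This proves the claim.

There are finitely many possible dimension vectors for $W_t$ and $W_{t+1}$.
So $\|W_{t+1}\|\le\lambda_s\|W_t\|$ for all these $W$, with $1<\lambda_s<\lambda$ independent of $x$.
For $j\ge t$, the module $A_{\ge j-t}$ is filtered by such quotients, generated in degree $j-t$.
Hence $\|A_{j+1}\|\le\lambda_s\|A_j\|$.
\end{proof}

\begin{lemma}\label{lem:kernel}
Let $d\colon F\to F'$ be a map of finitely generated projective right $\Lambda$-modules, with kernel $\Omega$.
\begin{enumerate}
\item The module $\Omega$ is finitely generated projective, and $Y=\coker(F^\vee\to\Omega^\vee)$ has dimension at most $Cb(F)$.
In particular, $b(\Omega)\le Cb(F)$.
\item Given $R'$ and $\eta>0$, for all $R$ large in terms of $R'$, $\eta$, and $\Gamma$, the image of $\Omega\cap F\rr^R$ in $\Omega/\Omega\rr^{R'}$ has dimension at most $\eta\,b(F)$.
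\end{enumerate}
\end{lemma}
\begin{proof}
Put $N=\coker d$.
It has projective dimension at most $2$, so $\Omega$ is projective.
To prove finite generation, we use a noetherian quotient, as in~\cite{Pio}.
The graph $\Gamma$ contains an affine subgraph~\cite[Lemma~3.4.3]{EE}.
The completed preprojective algebra $\Lambda'$ of this subgraph is a noetherian quotient of $\Lambda$ with zero socle.
So $\Tor_2(N,\Lambda')=0$, and $\Omega\otimes\Lambda'$ embeds in $F\otimes\Lambda'$.
Thus $\Omega\otimes\Lambda'$ is finitely generated.
It has the same top as $\Omega$, so $\Omega$ is finitely generated.

The socle $\Tor_2(N,P)$ of $N$ is now finite-dimensional, so it meets some $N\rr^j$ trivially.
The sum $T$ of all finite-dimensional submodules of $N$ then also meets $N\rr^j$ trivially, and hence is finite-dimensional.
The module $N/T$ has zero socle.
It follows that $Y=\Ext^2(N,\Lambda)=\Ext^2(T,\Lambda)$ has the same dimension as $T$, and that $\Tor_1(T,P_i)$ embeds in $\Tor_1(N,P_i)$.
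Counting dimensions in~\eqref{eq:tor} gives
\[ (\mu-2)\|T\|\le\sum_ip_i\dim\Tor_1(T,P_i)\le Cb(F). \]
This proves (1).

For (2), let $R\ge R'$, and choose $z_1,\dots,z_n\in\Omega\cap F\rr^R$ that are linearly independent modulo $\Omega\rr^{R'}$.
Evaluation at these elements defines a map of left modules $Y\to(\Lambda/\rr^R)^n$.
Give its image the filtration induced by the powers of $\rr$.
By Lemma~\ref{lem:growth}(1), the graded pieces grow by a factor of at least $\lambda$ at each step, up to degree $R-1$.
So the image $\overline Y$ of $Y$ in $(\Lambda/\rr^{R'})^n$ has dimension at most $C\lambda^{R'-R}b(F)$.
The $z_k$ give linearly independent maps $\overline Y\to\Lambda/\rr^{R'}$.
Hence $n\le C\lambda^{R'-R}b(F)\dim(\Lambda/\rr^{R'})$, which proves (2).
\end{proof}

\end{document}
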